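\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\title{An Invariance Principle for Minimum Contrast Estimators\\ under Uniform Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a minimum contrast estimator over a class with entropy of order $\e^{-p}$, $p<2$, can be coupled with a Brownian bridge so that it nearly minimizes the corresponding Gaussian criterion. Under a moment condition the slack is of smaller order than the squared rate of convergence given by the entropy integral. In convex models the estimator is then equal, to first order, to its counterpart in Gaussian white noise. This determines its distribution, and its risk including the constant. The tool is a two-sided maximal inequality with leading constant one.
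\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent with law $P$. The \emph{empirical measure} and the \emph{empirical process} are
$$\PP_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad \G_nf=\sqrt n\,(\PP_nf-Pf),$$
and the \emph{Brownian bridge} $\G$ is the centered Gaussian process with the covariance of $\G_n$. We index these processes by a class $\F$ of measurable functions with envelope $F$, where $\|F\|_{P,q}<\infty$ for some $q\in(2,\infty]$. For constants $A\ge1$ and $p\in(0,2)$, the size of $\F$ is restricted through its \emph{uniform entropy},
\begin{equation}\label{U}
\sup_Q\log N\bigl(\e\|F\|_{Q,2},\F,L_2(Q)\bigr)\le A\e^{-p},\qquad 0<\e\le1,
\end{equation}
with $Q$ ranging over the finitely supported probability measures, or through its \emph{bracketing entropy},
\begin{equation}\label{B}
\log N_{[\,]}\bigl(\e\|F\|_{P,q},\F,L_q(P)\bigr)\le A\e^{-p},\qquad 0<\e\le1.
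\end{equation}
Covering and bracketing numbers are as in \cite{book}. Condition (\ref{U}) holds for VC classes, their convex hulls, bounded monotone functions, and H\"older balls on $[0,1]^d$ of smoothness above $d/2$.

Van der Vaart and Wellner \cite{local} proved a local maximal inequality under uniform entropy. If (\ref{U}) holds with $F=1$, and $Pf^2<\delta^2$ on $\F$, it gives
\begin{equation}\label{vdVW}
\E\sup_{f\in\F}|\G_nf|\lesssim \delta^{1-p/2}+\frac{\delta^{-p}}{\sqrt n}.
\end{equation}
A version for unbounded classes is in \cite{CCK14}. The purpose of (\ref{vdVW}) is to obtain the rate $\delta_n=n^{-1/(2+p)}$ for minimum contrast estimators, the value of $\delta$ at which its two terms balance.

The first term is Dudley's bound for the Brownian bridge, and the second allows for non-Gaussian behaviour. Since they are of equal order at $\delta_n$, the inequality leaves open whether the estimator behaves as it would in a Gaussian model. The same is true of the Gaussian couplings for suprema in \cite{CCK14,CCK16}. For $e^H$ bounded functions of variance $\delta^2$, their error contains the term $(\delta^2H^2)^{1/3}n^{-1/6}$. At $\delta=\delta_n$ and $H=n\delta_n^2$ this equals $\sqrt n\delta_n^2$, the size of the supremum itself.

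In this paper we show that the Gaussian term is exact. Put
\begin{equation}\label{rho}
\kappa=\min\Bigl(\frac1p,\,1-\frac1q\Bigr)>\frac12,\qquad \rho_n=\|F\|_{P,q}\,n^{-\kappa}\log^4n.
\end{equation}
For every function $B$ and every $\lambda\in(0,1)$, the mean of $\sup_f(\G_nf+B(f))$ lies between the corresponding means for $(1-\lambda)\G$ and $(1+\lambda)\G$, up to a multiple of $\sqrt n\rho_n/\lambda$ (Theorem~\ref{ThmSup}). The exponent $\kappa$ cannot be improved. The processes themselves cannot be coupled with this accuracy, even for indicators of discs \cite{Beck}.

The proof replaces the maximum by a smooth function and interpolates, as in \cite{Ch05,CCK14}. The smooth function is a log-sum-exp nested along a chain of partitions, a recursion familiar from \cite{Ruelle,CBL}. Its Hessian is multiplicatively stable in the manner of \cite{Bach}, so that the interpolation error can be absorbed in the factor $1\pm\lambda$. The truncation along the chain is that of \cite{Ossiander}. For sub-Gaussian vectors, a comparison for all drifts with a universal constant in place of $1+\lambda$ is contained in \cite{vH}.

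\subsection{Consequences for minimum contrast estimators}

Let $\hat f_n$ minimize $\PP_nf$ over a class $\F$ of contrast functions. In a parametric model the rate is only a first step, after which the rescaled criterion converges weakly and the argmax theorem gives a limit law \cite{KP,book}. In a nonparametric model the rescaled estimator is typically not tight, and the general theory \cite{BM,book,local} stops at the rate. Our main results supply the second step.

Since the maximal inequality is uniform in $B$, it can be read as the dual of a transport problem. This yields a Brownian bridge for which
$$\E\Bigl[\bigl(P+n^{-1/2}\G\bigr)\hat f_n-\inf_{f\in\F}\bigl(P+n^{-1/2}\G\bigr)f\Bigr]\lesssim\sqrt{v_n\rho_n}+\rho_n$$
(Theorem~\ref{ThmCoupling}). Here $v_n$ is the depth of the Gaussian criterion, which plays the role of the squared rate. No convexity, smoothness, curvature or uniqueness is assumed. The slack is $o(v_n)$ whenever $\rho_n=o(v_n)$. For $v_n\asymp\delta_n^2$ this holds exactly when $q>1+2/p$, the moment threshold found in \cite{HW} for the rate of least squares.

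In a convex model, near-minimizers are close to the minimizer (Theorem~\ref{ThmConvex}). For example, let $\hat g_n$ be the least squares estimator over a bounded convex class satisfying (\ref{U}), with random design and errors of conditional variance $\sigma^2$ and with $q>1+2/p$ moments. Then there is a white noise $W$ such that
$$\E\bigl\|\hat g_n-\Pi\bigl(g_0+\sigma W/\sqrt n\bigr)\bigr\|^2=o(\delta_n^2),$$
where $g_0$ is the regression function and $\Pi$ is projection on the model. Quantile regression and maximum likelihood are covered too.

Closest in aim is \cite{IO}, which bounds the Wasserstein distance between an M-estimator and the maximizer of the Gaussian criterion. Concentration of the error around a deterministic value is proved in \cite{Ch14} for the Gaussian sequence model, and in \cite{vdGW} for more general losses. In the latter case that value is defined through the empirical process. Exact risks and universality for high-dimensional linear models are obtained in \cite{Han,HS,MS}, and the last two also pass from optimal values to minimizers by perturbing the criterion. Asymptotic equivalence with white noise \cite{Nussbaum} concerns experiments, and does not describe a given estimator. We know of no earlier approximation of smaller order than the rate that holds for general infinite-dimensional classes under an entropy condition.

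\section{Suprema with Drift}

Throughout $n\ge2$. In this section and the next, $C$ and the constants in $\lesssim$ depend on $A,p,q$ only. Given a function $B:\F\to\RR$ that is bounded above, and a process $Z$ on $\F$, write
$$S(Z)=\E\sup_{f\in\F}\bigl(Zf+B(f)\bigr).$$

\begin{theorem}\label{ThmSup}
Let $\F$ be a countable class satisfying (\ref{U}) or (\ref{B}). Then for every $B$ and every $\lambda\in(0,1)$,
$$S\bigl((1-\lambda)\G\bigr)-\frac{C\sqrt n\rho_n}{\lambda}\le S(\G_n)\le S\bigl((1+\lambda)\G\bigr)+\frac{C\sqrt n\rho_n}{\lambda}.$$
\end{theorem}

\begin{proof}
By monotone convergence we may take $\F$ finite. The map $a\mapsto S(a\G)$ is convex and even, hence nondecreasing on $[0,\infty)$. Since $1-\lambda\le e^{-\lambda/2}$ and $e^{\lambda/2}\le1+\lambda$, it suffices to prove the inequalities with the factors $e^{\pm\lambda/2}$. Under (\ref{B}) this is Lemma~\ref{LemBracket}.

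Assume (\ref{U}), and let $Q$ have at most $l$ atoms. Reweighting the measures in (\ref{U}) by $F^{-2}$ shows that the functions $f/F$, on the set $\{F>0\}$, satisfy (\ref{U}) with envelope $1$. Cover them uniformly on the atoms of $Q$ by Lemma~\ref{LemSupNorm}. A ball with center $g$ and radius $\e/3$ gives the bracket $[(g-\e/3)F,(g+\e/3)F]$. Hence $\F$ satisfies (\ref{B}) under $Q$, with $C\log^2(2l)$ in place of $A$.

Now let $Q$ be the empirical measure of an auxiliary sample of size $l=n^6$ from $P$, and let $k\in\{n,n^2\}$. Draw $k$ indices uniformly from $\{1,\ldots,l\}$. The corresponding points are a sample from $Q$, with empirical process $\G_k^Q$. If each point whose index has occurred before is replaced by a fresh draw from $P$, we obtain a sample from $P$. A given point is replaced with probability at most $k/l$. By Pollard's inequality (\cite{book}, Theorem 2.14.1),
\begin{equation}\label{resample}
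\E\max_f|\G_k^Qf-\G_kf|\le\frac{2k^{3/2}}{l}PF+\sqrt k\,\E\max_f|Qf-Pf|\lesssim\frac{\|F\|_{P,2}}{n^2}.
\end{equation}
Given $Q$, Lemma~\ref{LemBracket} compares both $\G_n^Q$ and $\G_{n^2}^Q$ with the $Q$-Brownian bridge, and therefore with each other. We average over $Q$, using $\E\|F\|_{Q,q}\le\|F\|_{P,q}$ and (\ref{resample}). With $R_n=\sqrt n\rho_n$, this gives, for $0<a\le2$ and $0<s\le1$,
$$S\bigl(ae^{-2s}\G_{n^2}\bigr)-CR_n/s\le S(a\G_n)\le S\bigl(ae^{2s}\G_{n^2}\bigr)+CR_n/s.$$

Apply this successively at the sample sizes $n_j=n^{2^j}$, with $s_j=2^{-j}\lambda/8$, for $j=0,1,\ldots$. The factors multiply to $e^{\pm\lambda/2}$. The errors add up to a multiple of
$$\sum_j\frac{R_{n_j}}{s_j}=\frac{8R_n}{\lambda}\sum_j32^j\,n^{-(2^j-1)(\kappa-1/2)}\lesssim\frac{R_n}\lambda.$$
Finally $S(a_j\G_{n_j})\to S(a\G)$ whenever $a_j\to a$, by the multivariate central limit theorem and boundedness of second moments.
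\end{proof}

\begin{lemma}\label{LemBracket}
Let $\F$ be finite and satisfy (\ref{B}). Then for $a>0$ and $0<s\le1$,
$$S(ae^{-s}\G)-aR/s\le S(a\G_n)\le S(ae^s\G)+aR/s,$$
where $R=C_pA\,\|F\|_{P,q}\,n^{1/2-\kappa}\log^2n$ and $C_p$ depends on $p$ only.
\end{lemma}

\begin{proof}
By scaling take $a=1$ and $\|F\|_{P,q}=1$. Constants in this proof depend on $p$ only. Put $K=\lceil p^{-1}\log_2n\rceil$, and for $0\le k\le K$ let
$$\alpha_k=2^{kp}/n,\qquad \tau_k=2^{1-k}\alpha_k^{-1/q},\qquad b_k=\sqrt n\,\tau_k\alpha_k.$$
Then $1\le\tau_{k-1}/\tau_k\le4$. The sequence $b_k$ is geometric, with $b_0=2n^{1/q-1/2}$ and $b_K\lesssim n^{1/2-1/p}$. Thus $b_k\lesssim n^{1/2-\kappa}$ for all $k$.

Intersecting the partitions induced by brackets of sizes $2^{-1},\ldots,2^{-k}$ gives nested partitions $\Pa_0=\{\F\},\Pa_1,\ldots,\Pa_K$ with $\log|\Pa_k|\lesssim A2^{kp}$. Let $\pi_kf$ be a fixed member of the cell of $\Pa_k$ that contains $f$, and let $\Delta_kf(x)$ be the maximum of $|g(x)-g'(x)|$ over $g,g'$ in this cell. Then $\Delta_kf$ is nonincreasing in $k$, and $\|\Delta_kf\|_{P,q}\le2^{1-k}$.

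Let $\nu=\nu(f,x)$ be the first $k<K$ with $\Delta_kf(x)>\tau_k$, and $\nu=K$ if there is none. Put $\bar f(x)=\pi_\nu f(x)$. The set $\{\nu=k\}$ depends on $f$ only through its cell in $\Pa_k$, and $P(\nu=k)\le\alpha_k$. This is Markov's inequality for $k<K$, and is trivial for $k=K$.

The first step is to replace $f$ by $\bar f$ in the empirical process. We have $|f-\bar f|\le\sum_kU_kf$, for $U_kf=\Delta_kf\,1\{\nu=k\}$. H\"older's inequality gives $\sqrt nPU_kf\le b_k$. There is only one function $U_0f$. For $k\ge1$ there are at most $|\Pa_k|$ functions $U_kf$, all bounded by $\tau_{k-1}$. Since $Pe^{U/\tau}\le e^{2PU/\tau}$ whenever $0\le U\le\tau$,
$$\sqrt n\,\E\max_f\PP_nU_kf\le2b_k+\frac{\tau_{k-1}\log|\Pa_k|}{\sqrt n}\lesssim Ab_k.$$
Consequently $\E\max_f|\G_n(f-\bar f)|\lesssim AKn^{1/2-\kappa}$.

The second step is to do the same for the Brownian bridge. Write
$$f-\bar f=(f-\pi_Kf)+\sum_{k=1}^K(\pi_kf-\pi_{k-1}f)\,1\{\nu<k\}.$$
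The functions $f-\pi_Kf$ have $L_2(P)$-norm at most $2^{1-K}$ and entropy $\lesssim A\e^{-p}$. By Dudley's inequality (\cite{book}, Corollary 2.2.8) they contribute a multiple of $\sqrt A\,2^{-K(1-p/2)}\le\sqrt A\,n^{1/2-1/p}$. The $k$th term of the sum ranges over at most $|\Pa_k|$ functions. As $P(\nu<k)\lesssim\alpha_k$, their $L_2(P)$-norms are $\lesssim2^{-k}\alpha_k^{1/2-1/q}$. They contribute a multiple of
$$\sqrt{A2^{kp}}\;2^{-k}\alpha_k^{1/2-1/q}\le\sqrt A\,b_k.$$
Hence also $\E\max_f|\G(f-\bar f)|\lesssim AKn^{1/2-\kappa}$.

It remains to compare the two processes on the functions $\bar f$. These are indexed by $I=\Pa_K$, and we give each element of $I$ as its drift the maximum of $B$ over that cell. Suppose that $f,g$ share a cell of $\Pa_k$, where $k<K$. If $\nu(f,x)\le k$, then $\bar f(x)=\bar g(x)$. Otherwise $|\bar f(x)-\bar g(x)|\le\Delta_kf(x)\le\tau_k$. So the vectors $Y_i=\bigl((\bar f(X_i)-P\bar f)/\sqrt n\bigr)$ vary by at most $2\tau_k/\sqrt n$ on each cell of $\Pa_k$. Lemma~\ref{LemSmooth} therefore applies with $\beta_k=s\sqrt n/(2K\tau_k)$, and its error term is
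$$\sum_{k<K}\frac{\log|\Pa_{k+1}|}{\beta_k}\lesssim\frac{AK}s\sum_{k<K}b_k\lesssim\frac{AK^2n^{1/2-\kappa}}s.$$
Adding the three errors completes the proof.
\end{proof}

\begin{lemma}\label{LemSmooth}
Let $\Pa_0=\{I\},\Pa_1,\ldots,\Pa_K$ be nested partitions of a finite set $I$, the last one into singletons, and let $0<\beta_0\le\cdots\le\beta_{K-1}$. For $y\in\RR^I$ put
$$|y|_*=\sum_{k<K}\beta_k\max_{T\in\Pa_k}\max_{i,j\in T}|y_i-y_j|,\qquad \Delta=\sum_{k<K}\frac{\log|\Pa_{k+1}|}{\beta_k}.$$
Let $Y_1,\ldots,Y_n$ be independent, centered, square integrable vectors in $\RR^I$ with $|Y_i|_*\le s$. Let $Y$ be their sum, and $\Gamma$ a centered Gaussian vector with the covariance of $Y$. Then for every $b\in\RR^I$, with $\max$ denoting the largest coordinate,
$$\E\max(b+e^{-s}\Gamma)-\Delta\le\E\max(b+Y)\le\E\max(b+e^s\Gamma)+\Delta.$$
\end{lemma}

\begin{proof}
For $\{i\}\in\Pa_K$ put $\Phi_{K,\{i\}}(x)=x_i$. For $k<K$ and $T\in\Pa_k$ put
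$$\Phi_{k,T}=\frac1{\beta_k}\log\sum_{T'\in\Pa_{k+1},\,T'\subset T}\exp(\beta_k\Phi_{k+1,T'}).$$
The function $\Phi=\Phi_{0,I}$ satisfies $0\le\Phi(x)-\max x\le\Delta$. If $T_k(i)$ is the cell of $\Pa_k$ containing $i$, the gradient of $\Phi$ is the probability vector
$$\mu_i(x)=\prod_{k<K}\exp\Bigl(\beta_k\bigl(\Phi_{k+1,T_{k+1}(i)}(x)-\Phi_{k,T_k(i)}(x)\bigr)\Bigr).$$
Each $\Phi_{k,T}$ is monotone in the coordinates in $T$ and commutes with the addition of constants. So $\Phi_{k,T}(x+y)-\Phi_{k,T}(x)$ lies between $\min_Ty$ and $\max_Ty$, whence
\begin{equation}\label{mu}
\mu_i(x+y)\le e^{|y|_*}\mu_i(x).
\end{equation}

View $v\in\RR^I$ as a random variable under $\mu=\mu(x)$, and let $v^{k}$ be its conditional mean given $\Pa_k$. On differentiating the recursion we find that $\Phi_{k,T}'[v]$ is the value of $v^k$ on $T$. Moreover, $\Phi_{k,T}''[v,v]$ is the conditional mean of the $\Phi_{k+1,T'}''[v,v]$, plus $\beta_k$ times the conditional variance of $v^{k+1}$. By orthogonality of martingale differences, with $\beta_{-1}=0$,
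$$\Phi''(x)[v,v]=\sum_{k<K}\beta_k\,\mu(v^{k+1}-v^k)^2=\sum_{k<K}(\beta_k-\beta_{k-1})\,\mu(v-v^k)^2.$$
Now $\mu(v-v^k)^2$ is the minimum of $\sum_i\mu_i(v_i-g_i)^2$ over the vectors $g$ that are constant on the cells of $\Pa_k$. It is therefore monotone and homogeneous in the weights $\mu_i$. From (\ref{mu}), applied also to $-y$, we obtain
\begin{equation}\label{hess}
e^{-|y|_*}\Phi''(x)[v,v]\le\Phi''(x+y)[v,v]\le e^{|y|_*}\Phi''(x)[v,v].
\end{equation}

Take $\Gamma$ independent of the $Y_i$, and let the $Y_i'$ be further independent copies of the $Y_i$. For $a>0$ and $0<t<1$ set
$$Z_t=b+\sqrt t\,Y+a\sqrt{1-t}\,\Gamma,\qquad Z_t^i=Z_t-\sqrt t\,Y_i.$$
The first two derivatives of $\Phi$ are bounded, and $\E\Phi'(Z_t^i)[Y_i]=0$. Taylor's formula and Gaussian integration by parts give
$$2\frac d{dt}\E\Phi(Z_t)=\sum_i\int_0^1\E\Phi''(Z_t^i+u\sqrt tY_i)[Y_i,Y_i]\,du-a^2\sum_i\E\Phi''(Z_t)[Y_i',Y_i'].$$
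By (\ref{hess}), the $i$th terms of both sums lie within a factor $e^{\pm s}$ of the nonnegative number $\E\Phi''(Z_t^i)[Y_i,Y_i]=\E\Phi''(Z_t^i)[Y_i',Y_i']$. So the derivative is nonpositive for $a=e^s$ and nonnegative for $a=e^{-s}$. Thus
$$\E\Phi(b+e^{-s}\Gamma)\le\E\Phi(b+Y)\le\E\Phi(b+e^s\Gamma),$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{LemSupNorm}
Let $\mathcal G$ satisfy (\ref{U}) with envelope $1$. For the maximum norm on any set of $l$ points, and $0<\e\le1$,
$$\log N(\e,\mathcal G,\|\cdot\|_\infty)\lesssim\e^{-p}\log^2(2l).$$
\end{lemma}

\begin{proof}
Let $d(\gamma)$ be the largest $d$ for which there are points $x_1,\ldots,x_d$ and levels $t_1,\ldots,t_d$ such that, for every choice of signs $\sigma_j$, some $g\in\mathcal G$ has $\sigma_j(g(x_j)-t_j)\ge\gamma$ for all $j$. By Lemma~3.5 of \cite{ABCH}, for a universal $c>0$,
$$\log N(\e,\mathcal G,\|\cdot\|_\infty)\lesssim\bigl(1+d(c\e)\bigr)\log^2(2l/\e).$$
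There are at least $e^{d/8}$ sign vectors with mutual Hamming distances at least $d/4$. The corresponding functions are $\gamma$-separated in $L_2$ of the uniform measure on the $x_j$. So (\ref{U}) gives $d(\gamma)\le8A(\gamma/3)^{-p}$, which proves the lemma for $\e\ge l^{-2/p}$. For smaller $\e$, a grid gives the bound $l\log(3/\e)\le\e^{-p/2}\log(3/\e)\lesssim\e^{-p}$.
\end{proof}

For $B=0$ and the class $\F\cup-\F$, the theorem shows that $\E\sup_f|\G_nf|$ is asymptotic to $\E\sup_f|\G f|$ as soon as the latter is large compared with $\sqrt n\rho_n$. Here the class may vary with $n$, and in particular may be a shrinking ball. With Dudley's inequality we recover the first term of (\ref{vdVW}), with a remainder that no longer depends on $\delta$.

The power of $n$ in the remainder is optimal. Let $P$ be uniform on $\{1,\ldots,n\}$. Consider the class of all functions with values $\pm n^{-1/p}$, with $F=1$, and the class $\{F,-F\}$, with $F=n^{1/q}1_{\{1\}}$. Both satisfy (\ref{U}) with $A=\|F\|_{P,q}=1$. Divide the expected suprema by $n^{1/2-1/p}$ for the first class, and by $n^{1/q-1/2}$ for the second. In both cases they tend to $2/e$ for $\G_n$ and to $\sqrt{2/\pi}$ for $\G$. Since $0.95\sqrt{2/\pi}>2/e$, the lower bound with $\lambda=0.05$ fails for any remainder $o(n^{1/2-\kappa})$. We do not claim that the power of $\log n$ is optimal.

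\section{General Models}

In this section $\F$ is a class of contrast functions. We assume it \emph{pointwise measurable}: every member is the pointwise limit of a sequence from a fixed countable subclass. Under (\ref{U}) or (\ref{B}) its closure $\bar\F$ in $L_2(P)$ is compact, and $\G$ has a version that is continuous on $\bar\F$. Let $\hat f_n\in\F$ be measurable as a map into $L_2(P)$, with
$$\PP_n\hat f_n\le\inf_{f\in\F}\PP_nf+\e_n$$
for a constant $\e_n\ge0$. The \emph{excess risk}, the \emph{Gaussian criterion} at sample size $t>0$, and the \emph{depth} are
$$\Ex(f)=Pf-\inf_{g\in\F}Pg,\qquad \tilde M_t(f)=Pf+\frac{\G f}{\sqrt t},\qquad v_n=\E\sup_{f\in\F}\Bigl(\frac{2\G f}{\sqrt n}-\Ex(f)\Bigr).$$

\begin{theorem}\label{ThmCoupling}
Let $\F$ be pointwise measurable and satisfy (\ref{U}) or (\ref{B}). On an extension of the probability space there is a Brownian bridge $\G$ such that $D_n=\tilde M_n(\hat f_n)-\min_{\bar\F}\tilde M_n$ satisfies
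$$\E D_n\lesssim\sqrt{v_n\rho_n}+\rho_n+\e_n.$$
\end{theorem}

\begin{proof}
Put $Z_a=\Ex+an^{-1/2}\G$ and $\hat Z=\Ex+n^{-1/2}\G_n$, and let $V(a)=\E\sup(-Z_a)$. The function $V$ is convex and nonnegative, and $V(2)=v_n$ by symmetry of $\G$.

The slack $D_n=Z_1(\hat f_n)-\min Z_1$ is a nonnegative continuous function of the pair $(\hat f_n,\G)$ in the Polish space $\bar\F\times C(\bar\F)$. By Kantorovich duality (\cite{Villani}, Theorem 5.10), the minimum of $\E D_n$ over all joint laws with the given marginals is attained. It equals the supremum of $\E\phi(\hat f_n)+\E\psi(\G)$ over bounded continuous $\phi,\psi$ whose sum is at most this cost. For such a pair $\psi(\G)\le\min(Z_1-\phi)-\min Z_1$. It therefore suffices to bound
\begin{equation}\label{dual}
\E\phi(\hat f_n)-\E\sup(\phi-Z_1)+V(1)
\end{equation}
uniformly in the continuous function $\phi$. The bridge can then be generated from its conditional law given $\hat f_n$.

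Let $0<\lambda\le1/2$. By the definition of $\hat f_n$,
$$(1-\lambda)\phi(\hat f_n)\le\sup\bigl((1-\lambda)\phi-\hat Z\bigr)-\sup(-\hat Z)+\e_n.$$
Both suprema can be restricted to the countable subclass, so Theorem~\ref{ThmSup} applies to them, with the class $-\F$. Since $Z_{1+\lambda}=(1-\lambda)Z_1+\lambda Z_2$, its upper bound gives
$$\E\sup\bigl((1-\lambda)\phi-\hat Z\bigr)\le(1-\lambda)\,\E\sup(\phi-Z_1)+\lambda v_n+C\rho_n/\lambda.$$
Its lower bound and the convexity of $V$ give
$$\E\sup(-\hat Z)\ge V(1-\lambda)-C\rho_n/\lambda\ge V(1)-\lambda v_n-C\rho_n/\lambda.$$
Together these show that $1-\lambda$ times (\ref{dual}) is at most $2\lambda v_n+2C\rho_n/\lambda+\e_n$. Choose $\lambda=\min(1/2,\sqrt{\rho_n/v_n})$.
\end{proof}

For instance, in a cube root problem \cite{KP} with a bounded VC class of contrasts, $v_n$ is of order $n^{-2/3}$, while an exact minimizer has $\E D_n\lesssim n^{-5/6}\log^2n$. In general the Gaussian criterion may have distant near-minimizers. Even then the theorem locates the excess risk of the estimator between the Gaussian excess risks at two nearby sample sizes.

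\begin{corollary}
Let $\tilde f_t$ be a measurable minimizer of $\tilde M_t$ over $\bar\F$. Under the coupling of Theorem~\ref{ThmCoupling}, for every $\lambda\in(0,1)$,
$$\Ex\bigl(\tilde f_{n/(1-\lambda)^2}\bigr)-\frac{D_n}\lambda\le\Ex(\hat f_n)\le\Ex\bigl(\tilde f_{n/(1+\lambda)^2}\bigr)+\frac{2D_n}\lambda.$$
In particular, if $e(t)=\E\,\Ex(\tilde f_t)$ is regularly varying, $v_n=O(e(n))$ and $\rho_n+\e_n=o(e(n))$, then $\E\,\Ex(\hat f_n)/e(n)\to1$.
\end{corollary}

\begin{proof}
Let $f=\tilde f_{n/a^2}$. Adding the inequalities $Z_1(\hat f_n)\le Z_1(f)+D_n$ and $Z_a(f)/a\le Z_a(\hat f_n)/a$ gives $(1-1/a)\bigl(\Ex(\hat f_n)-\Ex(f)\bigr)\le D_n$. Take $a=1\pm\lambda$. For the last assertion take expectations, and let first $n\to\infty$ and then $\lambda\downarrow0$.
\end{proof}

\section{Convex Models}

We now approximate the estimator itself. Let an observation be a pair $X=(U,Y)$, and let $\|h\|^2=\E h^2(U)$. Write the model as $g_0+\HH$, where $g_0$ is the best approximation to the truth within the model. The contrasts have the form $m_h(X)=\ell(X,h(U))$ for a measurable function $\ell$. We assume the following.

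\begin{enumerate}
\item[(i)] $\HH$ is convex and pointwise measurable, contains $0$, and satisfies (\ref{U}) with envelope $1$.
\item[(ii)] $\ell(x,0)=0$ and $|\ell(x,s)-\ell(x,t)|\le L(x)|s-t|$ for $s,t\in[-1,1]$, where $\|L\|_{P,q}<\infty$.
\item[(iii)] $\ell(x,t)=-\xi(x)t+r(x,t)$, where for every $u$ and $|s|,|t|\le\eta\le1$,
$$\E\bigl(\xi^2\mid U=u\bigr)\le\sigma^2,\qquad \E\bigl((r(X,s)-r(X,t))^2\mid U=u\bigr)\le\omega(\eta)^2(s-t)^2.$$
The function $\omega$ is finite and nondecreasing, with $\omega(0+)=0$.
\item[(iv)] $M(h)=Pm_h$ is minimal at $h=0$, and $M(h)-c\|h\|^2/2$ is convex on $\HH$ for some $c\in(0,1]$.
\end{enumerate}

The constants in $\lesssim$ may now also depend on $c$, $\sigma$, $\omega(1)$ and $\|L\|_{P,q}$. Let $\hat h_n$ be measurable and minimize $\PP_nm_h$ over $\HH$ up to $1/n$. Its Gaussian counterpart $\tilde h_n$ is the minimizer, over the closure $\bar\HH$ for $\|\cdot\|$, of
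$$\tilde Z(h)=M(h)-n^{-1/2}\G(\xi h).$$
The continuous version of $h\mapsto\G(\xi h)$ is almost surely affine, so $\tilde Z$ is strongly convex and $\tilde h_n$ is unique. With $W$ the isonormal process for $\|\cdot\|$, the squared rate of the Gaussian problem is measured by
$$w_n=\E\sup_{h\in\HH}\bigl(n^{-1/2}Wh-\|h\|^2\bigr).$$
This depends on $g_0$, and so reflects any adaptation of the estimator.

\begin{theorem}\label{ThmConvex}
Under (i)--(iv) we have $\E\|\tilde h_n\|^2\lesssim w_n\lesssim n^{-2/(2+p)}$. The estimators $\hat h_n$ and $\tilde h_n$ can be coupled so that, for all $\eta,\lambda\in(0,1]$ with $\omega(\eta)\le\lambda$,
$$\E\|\hat h_n-\tilde h_n\|^2\lesssim\lambda w_n+\frac{\log^4n}{\lambda}\Bigl(\frac1{n^\kappa}+\frac1{n\eta^p}\Bigr).$$
In particular, the left side is $o(n^{-2/(2+p)})$ if $q>1+2/p$, and it is $o(w_n)$ if
\begin{equation}\label{nonpar}
w_n\,n^\kappa/\log^4n\to\infty.
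\end{equation}
\end{theorem}

\begin{proof}
We use the Sudakov--Fernique inequality with drift \cite{Ch05}: if centered Gaussian processes satisfy $\E(Z_h-Z_g)^2\le\E(Z_h'-Z_g')^2$ for all $h,g$, then $\E\sup(Z+B)\le\E\sup(Z'+B)$ for every $B$. We also use that, for $a,b>0$,
\begin{equation}\label{scale}
\E\sup_h\bigl(an^{-1/2}Wh-b\|h\|^2\bigr)\le\max(a,a^2/b)\,w_n.
\end{equation}
This is clear for $a\le b$. For $a>b$ it follows on substituting $(b/a)h\in\HH$ for $h$.

By Dudley's inequality $\E\sup_{\|h\|\le t}Wh\lesssim t^{1-p/2}$. So Lemma~\ref{LemPeel}, with $b=1$ and $\delta=n^{-1/(2+p)}$, gives the bound on $w_n$. By (iv) we have $M(h)\ge c\|h\|^2/2$. Since $\tilde Z(\tilde h_n)\le0$, it follows that
$$\frac c4\|\tilde h_n\|^2\le\sup_h\Bigl(n^{-1/2}\G(\xi h)-\frac c4\|h\|^2\Bigr).$$
The increments of $\G(\xi h)$ are dominated by those of $\sigma Wh$, so $\E\|\tilde h_n\|^2\lesssim w_n$ by (\ref{scale}).

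Reweighting by $L^2$ shows that the class of contrasts $m_h$ satisfies (\ref{U}) with envelope $L$. The increments of $\G m_h$ are dominated by those of $(\sigma+\omega(1))Wh$, so its depth satisfies $v_n\lesssim w_n$. Theorem~\ref{ThmCoupling} provides a bridge with
$$\E D_n\lesssim\lambda w_n+\lambda^{-1}n^{-\kappa}\log^4n.$$
After a further extension of the probability space, this bridge is also defined on the functions $\xi h$ and $r_h=m_h+\xi h$. Then $\tilde M_n(m_h)=\tilde Z(h)+n^{-1/2}\G r_h$.

Put $b=c\lambda/8$ and $\Xi=\sup_h\bigl(n^{-1/2}|\G r_h|-b\|h\|^2\bigr)$. By strong convexity and the definition of $D_n$,
$$\frac c2\|\hat h_n-\tilde h_n\|^2\le\tilde Z(\hat h_n)-\tilde Z(\tilde h_n)\le D_n+2\Xi+b\|\hat h_n\|^2+b\|\tilde h_n\|^2.$$
Inserting $\|\hat h_n\|^2\le2\|\hat h_n-\tilde h_n\|^2+2\|\tilde h_n\|^2$, we obtain
\begin{equation}\label{reduce}
\E\|\hat h_n-\tilde h_n\|^2\lesssim\E D_n+\E\Xi+\lambda w_n.
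\end{equation}

It remains to bound $\E\Xi$. Let $S_\eta h=\mathrm{sign}(h)(|h|-\eta)_+$. Split the interval between $h(u)$ and $g(u)$ at $\pm\eta$. The part inside $[-\eta,\eta]$ has length at most $|h-g|(u)$, and the parts outside have total length $|S_\eta h-S_\eta g|(u)$. By (iii) and Minkowski's inequality,
$$P(r_h-r_g)^2\le2\lambda^2\|h-g\|^2+a^2\|S_\eta h-S_\eta g\|^2,\qquad a=\sqrt2\,\bigl(\omega(1)\vee1\bigr).$$
Thus the increments of $\G r_h$ are dominated by those of $\sqrt2\lambda Wh+aW'(S_\eta h)$, for an independent copy $W'$ of $W$. By symmetry, and because $r_0=0$,
$$\E\Xi\le2\,\E\sup_h\Bigl(\frac{\sqrt2\lambda Wh}{\sqrt n}-\frac b2\|h\|^2\Bigr)+2\,\E\sup_h\Bigl(\frac{aW(S_\eta h)}{\sqrt n}-\frac b2\|h\|^2\Bigr).$$
The first term is $\lesssim\lambda w_n$ by (\ref{scale}). The second is $\lesssim\log^2n/(\lambda n\eta^p)$ by Lemma~\ref{LemSpike}. Substitution in (\ref{reduce}) proves the inequality.

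For the final assertions note that $\kappa\le1$, and that $\kappa>2/(2+p)$ if $q>1+2/p$. Fix $\lambda$ and $\eta$, let $n\to\infty$, and then let $\lambda\downarrow0$.
\end{proof}

The next lemma shows that under uniform entropy the large values of the functions in a small ball contribute very little. This is what permits linearization of the contrast without any control in the supremum norm.

\begin{lemma}\label{LemSpike}
Under (i), for $\eta,b\in(0,1]$,
$$\E\sup_{h\in\HH}\bigl(n^{-1/2}W(S_\eta h)-b\|h\|^2\bigr)\lesssim\frac{\log^2n}{bn\eta^p}.$$
\end{lemma}

\begin{proof}
Let $0<\e\le t\le1$. Suppose that $h_1,\ldots,h_J\in\HH$ satisfy $\|h_j\|\le t$ and $\|S_\eta h_i-S_\eta h_j\|>\e$ for $i\ne j$. The map $S_\eta$ is a contraction, and (\ref{U}) extends to the law of $U$, so $\log J\lesssim\e^{-p}$. By Hoeffding's inequality there are $l\lesssim\e^{-6}$ points whose empirical measure $Q$ satisfies
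$$Q(S_\eta h_i-S_\eta h_j)^2\ge\e^2/2\quad(i\ne j),\qquad Qh_j^2\le2t^2.$$
The function $S_\eta h_i-S_\eta h_j$ vanishes outside a set of $Q$-measure at most $4t^2/\eta^2$. Hence $|h_i-h_j|\ge\e\eta/(3t)$ at one of the $l$ points. Lemma~\ref{LemSupNorm} now gives
$$\log J\lesssim\Bigl(\frac t{\e\eta}\Bigr)^p\log^2(2/\e).$$
Dudley's inequality yields $\E\sup_{\|h\|\le t}W(S_\eta h)\lesssim t\eta^{-p/2}\log(2/t)$. For $t>1$ the supremum is the same as for $t=1$. Apply Lemma~\ref{LemPeel} with $\delta=\eta^{-p/2}\log(2n)/(b\sqrt n)$, noting that $\delta\ge n^{-1/2}$.
\end{proof}

\begin{lemma}\label{LemPeel}
Let $Z$ be a separable centered Gaussian process on $\HH$ with $\E Z_h^2\le\|h\|^2/n$. Let $b,\delta>0$ satisfy $b\delta\ge n^{-1/2}$, and suppose that $\E\sup_{\|h\|\le t}Z_h\lesssim b\delta t$ for all $t\ge\delta$. Then $\E\sup_h(Z_h-b\|h\|^2)\lesssim b\delta^2$.
\end{lemma}

\begin{proof}
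The variables $\zeta_j=\sup_{\|h\|\le2^j\delta}Z_h$ are nonnegative, and by Gaussian concentration $\E\zeta_j^4\lesssim(2^jb\delta^2)^4$. The supremum in the lemma is at most $\zeta_0+\sum_{j\ge1}(\zeta_j-4^{j-1}b\delta^2)_+$. Since $(x-y)_+\le x^4/y^3$ for $x,y>0$, the $j$th term has mean $\lesssim4^{-j}b\delta^2$.
\end{proof}

A Cameron--Martin shift of $\G$ of unit length moves $\tilde h_n$ by at most $\sigma/(c\sqrt n)$, by strong convexity. The Gaussian Poincar\'e inequality and Theorem~\ref{ThmConvex} therefore show that, under (\ref{nonpar}),
\begin{equation}\label{lip}
\E\bigl(\phi(\hat h_n)-\E\phi(\tilde h_n)\bigr)^2=o(w_n),
\end{equation}
uniformly over the functions $\phi$ that are $1$-Lipschitz for $\|\cdot\|$.

Consider least squares in the model $Y=g_0(U)+\xi$, with $\E(\xi\mid U)=0$ and $\E(\xi^2\mid U)=\sigma^2>0$. Here $\ell=-\xi t+t^2/2$, $L=|\xi|+1$ and $\omega(\eta)=\eta$. The Gaussian estimator is the projection of $\sigma W/\sqrt n$ on $\bar\HH$, which is the estimator studied in \cite{Ch14}. Suppose that $w_n\asymp n^{-\gamma}$ with $1/2<\gamma<\kappa$. Then
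$$\frac{\|\hat h_n\|}{\E\|\tilde h_n\|}\to1\qquad\text{in quadratic mean}.$$
To see this, let $V(s)=\E\sup_h(sWh-\|h\|^2/2)$, so that $V(s)\asymp s^{2\gamma}$ as $s\downarrow0$, and take $s=\sigma/\sqrt n$. Evaluating the criterion for $s/K$ at $\tilde h_n$ gives $\E\|\tilde h_n\|^2/2\ge V(s)/K-V(s/K)$, which is of order $w_n$ for a large constant $K$. Now apply (\ref{lip}) to $\phi=\|\cdot\|$. So the risk depends on the error distribution, to first order, only through $\sigma^2$. This covers the case $\gamma=2/(2+p)$, in which the entropy bound is attained, as soon as $q>1+2/p$.

For other contrasts the Gaussian estimator becomes a projection under a condition of Lindeberg type. Let $\Lambda(u,t)=\E(\ell(X,t)\mid U=u)$, and let dots denote derivatives in $t$.

\begin{corollary}
Assume (i)--(iv) and (\ref{nonpar}). Suppose that $\Lambda$ is twice continuously differentiable in $t$, with $c\le\ddot\Lambda\le1/c$, and that $\ddot\Lambda(u,t)\to I(u)$ uniformly in $u$ as $t\to0$. Let $\bar h_n$ minimize
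$$\E\bigl(\dot\Lambda(U,0)h(U)+\tfrac12I(U)h^2(U)\bigr)-n^{-1/2}\G(\xi h)$$
over $\bar\HH$. If $\E\|\bar h_n1\{|\bar h_n|>\eta\}\|^2=o(w_n)$ for every $\eta>0$, then $\E\|\hat h_n-\bar h_n\|^2=o(w_n)$.
\end{corollary}

\begin{proof}
Adding the first-order conditions for $\tilde h_n$ and $\bar h_n$ gives
$$\bigl\langle\dot\Lambda(\cdot,\tilde h_n)-\dot\Lambda(\cdot,0)-I\bar h_n,\ \tilde h_n-\bar h_n\bigr\rangle\le0.$$
Since $\ddot\Lambda\ge c$, this implies that $c\|\tilde h_n-\bar h_n\|\le\|\dot\Lambda(\cdot,\bar h_n)-\dot\Lambda(\cdot,0)-I\bar h_n\|$. The function on the right is bounded by $|\bar h_n|/c$ everywhere. Where $|\bar h_n|\le\eta$ for small $\eta$, it is bounded by an arbitrarily small multiple of $|\bar h_n|$. The linear term of the criterion is nonnegative on $\bar\HH$ by (iv), so $\E\|\bar h_n\|^2\lesssim w_n$, just as for $\tilde h_n$. Hence $\E\|\tilde h_n-\bar h_n\|^2=o(w_n)$, and Theorem~\ref{ThmConvex} finishes the proof.
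\end{proof}

The Lindeberg condition involves only the Gaussian problem. By Gaussian concentration it holds whenever $\|h\|\to0$ in $\bar\HH$ forces $\|h\|_\infty\to0$, as for a H\"older ball under a design with full support.

For least absolute deviations, let the errors be independent of $U$, with median zero and a continuous positive density $\varphi$. Then $\omega(\eta)\lesssim\sqrt\eta$, and $\bar h_n$ is the projection of white noise of variance $1/(4\varphi(0)^2n)$. This is the Gaussian counterpart of least squares with $4\varphi(0)^2\sigma^2n$ observations, where $\sigma^2$ is the error variance. The classical relative efficiency of median and mean thus carries over to convex nonparametric models.

For maximum likelihood over a convex class of densities $g_0+h$, bounded away from zero and infinity, take $U=X$ and $\ell(x,t)=-\log(1+t/g_0(x))$. Rescale $h$ if necessary, and extend $\ell$ quadratically beyond the range of the model. If $g_0$ is the true density, then $\bar h_n$ is the projection of white noise of variance $1/n$ in the Fisher metric $\int h^2/g_0$.

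These approximations hold in $L_2$, and do not give pointwise limit laws. Condition (\ref{nonpar}) also excludes points $g_0$ at which the estimator adapts so strongly that $w_n$ is of order $n^{-\kappa}\log^4n$ or smaller.

\end{document}
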